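\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
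\newcommand{\sX}{\mathscr X}
\newcommand{\sD}{\mathscr D}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bGamma}{\boldsymbol\Gamma}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Forb}{\mathcal F_{\mathrm{orb}}}

\title[Crepant invariance by rigidity]
{Crepant Invariance of Toric Irregular Hodge Numbers\\
by Rigidity of the Koszul--de Rham Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the orbifold irregular
Hodge numbers attached to a toric Landau--Ginzburg datum depend neither
on the crepant simplicial subdivision nor on the coefficients of the
nondegenerate potential.

A Koszul resolution on a toric compactification shows that one explicit
filtered complex computes these numbers for every such potential. An
induction over the faces of a cone then shows that the complex itself is
independent of both choices, up to isomorphism. The proof uses no family
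of models, no $E_1$-degeneration theorem and no projectivity. It also
gives the mirror formula of Harder--Lee.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Irregular Hodge numbers of toric models}

A regular function $w$ on a smooth variety $U$ twists the de Rham
differential into $d+dw\wedge$. The resulting cohomology carries Yu's
irregular Hodge filtration \cite{Yu}. When $U$ is a Deligne--Mumford
stack, one sums over the inertia sectors and shifts by their ages. This
gives numbers $f_{\orb}^{\lambda,\mu}(U,w)$ with generating polynomial
$\Forb(U,w;x,y)$. Harder--Lee \cite{HL} proved that they satisfy mirror
symmetry for Clarke pairs of toric stacks. The fans in their theorem are
simplicial.

\subsection{The invariance problem}

A non-simplicial stacky fan has to be subdivided before it defines a
Deligne--Mumford stack. Wang showed that the choice does not matter, and
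used this to define stringy irregular Hodge numbers. The terminology in
the statement is recalled in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~1.1]{WangStringy}}]\label{thm:main}
Let $(\bSigma,f)$ be a toric Landau--Ginzburg datum, and let $Q$ be the
Newton polytope at infinity of $f$. The polynomial
\[
 \Forb(U_{\bGamma},h;x,y)
\]
is the same for all projective crepant simplicial subdivisions
$\bGamma\to\bSigma$ and all Laurent polynomials $h$ that are
nondegenerate at infinity and have Newton polytope at infinity $Q$.
\end{theorem}

The proof in \cite{WangStringy} starts with special potentials, supported
on the rays of a mirror fan. It passes through the Harder--Lee
degeneration and residue complex to a complex of sheaves on a fan. This
complex is pushed forward, decomposed into intersection cohomology
sheaves, and evaluated by local Ehrhart theory. General potentials are
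reached through the theory of irregular Hodge bundles in
\cite{WangBundles}, which rests on $E_1$-degeneration for stacks.

We know of no other proof. The deformation theorem of Qin--Zhang
\cite{QZ} keeps the variety fixed. Qin's crepant invariance theorem
\cite{Qin} concerns smooth varieties whose potential has poles along the
whole boundary, so that the cohomology is pure.

We prove Theorem~\ref{thm:main} directly from the definition of the
filtration. The other inputs are the standard charts and sectors of a
toric stack and three classical facts listed in
Section~\ref{subsec:facts}. The result we obtain,
Theorem~\ref{thm:invariance}, is somewhat stronger: it is an isomorphism
of filtered complexes, the fans need not be quasi-projective, and only
the support of the fan has to be convex.

\subsection{Outline of the proof}

Let $M$ and $N$ be the lattices of cocharacters and characters. Let $S$
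be the toric face ring of $\Gamma$, and let $\check S$ be the semigroup
ring of the cone spanned by $Q$. We work with a filtered complex
\[
 K(\bGamma,h)=\bigl((S\otimes\check S)/J\bigr)\otimes
 \textstyle\bigwedge^\bullet N_\C,
\]
where $J$ is spanned by the monomials $x^my^n$ with
$\langle m,n\rangle>0$. It is a form of Borisov's modified double Koszul
complex \cite{Borisov}, of which \cite{WangStringy} uses a sheaf version.

First, we show that $K(\bGamma,h)$ computes the filtered orbifold
cohomology for every nondegenerate $h$. It is the complex of global
sections of an acyclic resolution of Yu's complexes on a toric
compactification. This extends Yu's calculation for a torus
\cite[\S4]{Yu}, using Danilov's description of forms by characters
\cite{Danilov} and the Koszul calculation with Box elements that also
appears in \cite[\S4]{WangStringy}. It replaces the Harder--Lee
degeneration.

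Second, the differential sees $\bGamma$ only through an action of
$\Sym N_\C$ on $S$, and sees $h$ only through an action of $\Sym M_\C$ on
$\check S$ by differential operators. Both actions are free on every face
of the relevant cone, and such an action is unique up to isomorphism.
Applied to $S$, this uniqueness removes the dependence on $\bGamma$.
Applied to the Rees module of $\check S$, it removes the dependence on
$h$.

The uniqueness principle is the elementary part of the theory of locally
free flabby sheaves on fans \cite{BBFK,BL}, and we include its short
proof. That theory was applied to toric face rings by Borisov--Mavlyutov
\cite{BM}, Karu \cite{Karu} and Wang \cite{WangStringy}. For homogeneous
potentials on Gorenstein cones, Borisov--Horja showed that the action by
differential operators is isomorphic to an action by multiplication; see
\cite[Theorem~4.3]{Borisov}. What we add is the direct comparison in the
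first step, and the observation that the same principle, applied to Rees
modules, controls the irregular Hodge filtration.

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes conventions, and
Section~\ref{sec:complex} defines the complex. The two steps occupy
Sections~\ref{sec:realization} and~\ref{sec:rigidity}.
Section~\ref{sec:invariance} combines them and derives the mirror formula.

\section{The irregular Hodge filtration and toric models}
\label{sec:background}

\subsection{The orbifold filtration}

Let $w$ be a regular function on a smooth separated Deligne--Mumford
stack $U$ over $\C$. Let $\sX$ be a smooth proper Deligne--Mumford stack
in which $U$ is the complement of a normal crossings divisor $\sD$, and
let $E$ be the pole divisor of $w$. One calls $\sX$ an \emph{NC rational
compactification} if, near $E$, the zero divisor of $w$ is empty or smooth
and its sum with $\sD$ is reduced with normal crossings. Yu's complex is
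\[
 \cY=\bigl(\Omega^\bullet_{\sX}(\log\sD)(*E),\ d+dw\wedge\bigr),
 \qquad
 F^\lambda\cY^k=
 \begin{cases}
 \Omega^k_{\sX}(\log\sD)(\lfloor(k-\lambda)E\rfloor),&k\geq\lambda,\\
 0,&k<\lambda,
 \end{cases}
\]
for $\lambda\in\Q$. Its hypercohomology is the twisted de Rham cohomology
$H^\bullet(U,w)$, and $F^\lambda H^k(U,w)$ is the image of
$\bH^k(\sX,F^\lambda\cY)$. Any NC rational compactification may be used
\cite[Proposition~3.1 and Theorem~5.6]{WangCompact}. This is the
definition to which Theorem~\ref{thm:main} refers.

\begin{definition}[Orbifold irregular Hodge numbers]
Let $U_p$ run over the components of the inertia stack, with ages $a_p$.
For $q\in\Q$, put
\[
 H^q_{\orb}(U,w)=\bigoplus_pH^{q-2a_p}(U_p,w),
 \qquad
 F^\lambda H^q_{\orb}(U,w)=\bigoplus_pF^{\lambda-a_p}H^{q-2a_p}(U_p,w).
\]
Then $f_{\orb}^{\lambda,\mu}=\dim\Gr_F^\lambda H_{\orb}^{\lambda+\mu}$ and
$\Forb=\sum f_{\orb}^{\lambda,\mu}x^\lambda y^\mu$.
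\end{definition}

\subsection{Toric data and models}

Let $M$ and $N$ be dual lattices of rank $d$. All fans are finite and
consist of strongly convex rational cones. A \emph{stacky fan} $\bSigma$
is a fan $\Sigma$ in $M_\R$ with a nonzero vector $b_\rho\in\rho\cap M$ on
each ray. A \emph{height function} is a conewise linear function $\psi$ on
$|\Sigma|$ with all $\psi(b_\rho)=1$. It is unique if it exists, and it
exists if $\Sigma$ is simplicial. The \emph{radial support} is
$P=\{\psi\leq1\}$. It determines both $|\Sigma|$ and $\psi$. A subdivision
is \emph{crepant} if all its ray vectors have height one; it then has the
same height function and radial support.

For $h=\sum h_ny^n\in\C[N]$, the \emph{Newton polytope at infinity} $Q$ is
the convex hull of $0$ and the exponents of $h$. Write $h_G$ for the sum
of the terms with exponent in a set $G$, and put
$\partial_uy^n=\langle u,n\rangle y^n$ for $u\in M_\C$. The polynomial $h$
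is \emph{nondegenerate at infinity} if, for each nonempty face $G$ of $Q$
with $0\notin G$, the $\partial_uh_G$ have no common zero on $\Spec\C[N]$.

A \emph{toric Landau--Ginzburg datum} $(\bSigma,f)$ consists of a
quasi-projective stacky fan with a height function and convex radial
support, and a Laurent polynomial whose exponents are nonnegative on
$|\Sigma|$. Every pair $(\bGamma,h)$ in Theorem~\ref{thm:main} is
therefore a model in the following sense.

\begin{definition}[Model]
A \emph{model of type $(P,Q)$} is a pair $(\bGamma,h)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bGamma$ is a simplicial stacky fan with radial support $P$, and
$C:=|\Gamma|$ is convex;
\item $h$ is nondegenerate at infinity with Newton polytope at infinity
$Q$, and $\langle C,Q\rangle\geq0$.
\end{enumerate}
We write $\psi$ for the height function of $\bGamma$, and put
\[
 \check C=\R_{\geq0}Q,\qquad
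 \check\psi(n)=\min\{t\geq0:n\in tQ\}\quad(n\in\check C).
\]
The cones $C$ and $\check C$ may contain lines and may have any dimension.
\end{definition}

Let $\Sigma_Q$ be the fan consisting of $\{0\}$ and the cones over the
faces of $Q$ that miss $0$. Its support is $\check C$. By convexity of $Q$,
\begin{equation}\label{eq:subadditive}
 \check\psi(n+n')\leq\check\psi(n)+\check\psi(n'),
\end{equation}
with equality exactly when $n$ and $n'$ lie in a common cone of
$\Sigma_Q$.

We recall the toric stack $U_{\bGamma}$ from \cite[\S4]{BCS}. Subfans give
open substacks. A cone $\tau$ with $d$ ray vectors $b_1,\dots,b_d$ gives a
chart $[\A^d/G_\tau]$, where $G_\tau$ is a finite diagonal group whose
invariant Laurent monomials are the
\[
 y^n=z_1^{\langle b_1,n\rangle}\cdots z_d^{\langle b_d,n\rangle},
 \qquad n\in N.
\]
For $m\in C$, let $\gamma(m)$ be the smallest cone of $\Gamma$ containing
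$m$. A \emph{Box element} is a point $p\in C\cap M$ whose coordinates in
the ray vectors of $\gamma(p)$ are all less than one. The Box elements
index the inertia sectors. The sector $U_p$ is the intersection of the
toric divisors given by the rays of $\gamma(p)$, and its age is $\psi(p)$.

\subsection{Three classical facts}\label{subsec:facts}

The \emph{toric face ring} $\C[\Psi]$ of a fan $\Psi$ in a lattice $L$ has
basis $x^m$, $m\in|\Psi|\cap L$. The product $x^mx^{m'}$ is $x^{m+m'}$ if
some cone contains both exponents, and is zero otherwise.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} Every fan is a subfan of a complete fan \cite{Sumihiro}.
Every fan has a simplicial refinement containing all of its simplicial
cones \cite[Proposition~11.1.7]{CLS}.
\item\label{T2} If $E$ is a nef torus-invariant $\Q$-Cartier $\Q$-divisor
on a complete toric variety $V$, then
$H^i(V,\cO_V(\lfloor E\rfloor))=0$ for $i>0$. This is Demazure vanishing
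\cite[Theorem~9.3.5]{CLS}.
\item\label{T3} If $|\Psi|$ meets the unit sphere in a topological ball or
sphere, then $\C[\Psi]$ is Cohen--Macaulay of dimension $\dim|\Psi|$
\cite[Corollary~4.2]{IR}. In particular, this holds whenever $|\Psi|$ is
convex.
\end{enumerate}

\section{The Koszul--de Rham complex of a model}\label{sec:complex}

Fix a model $(\bGamma,h)$. Let $S=\C[\Gamma]$, graded by $\psi$. Let
$\check S=\C[\check C\cap N]$ be the ordinary semigroup ring, filtered by
the spans $\check S_{\leq t}$ of the $y^n$ with $\check\psi(n)\leq t$. For
$v\in N_\C$ and $u\in M_\C$, define operators
\[
 \theta_v=\sum_{\rho\in\Gamma(1)}\langle b_\rho,v\rangle x^{b_\rho}
 \quad\text{on }S,
 \qquad
 \nabla_u=\partial_u+(\partial_uh)\quad\text{on }\check S.
\]
On $S\otimes\check S$ they all commute. Since
$\langle C,\check C\rangle\geq0$, they preserve the span $J$ of the
monomials $x^my^n$ with $\langle m,n\rangle>0$. Choose dual bases $(u_i)$
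of $M$ and $(v_i)$ of $N$.

\begin{definition}\label{def:K}
The complex
$K=K(\bGamma,h)=\bigl((S\otimes\check S)/J\bigr)\otimes
\bigwedge^\bullet N_\C$ has differential $\delta+\nabla$, where
\[
 \delta=\sum_i\theta_{v_i}\otimes\iota_{u_i}
       =\sum_\rho x^{b_\rho}\otimes\iota_{b_\rho},
 \qquad
 \nabla=\sum_i\nabla_{u_i}\otimes(v_i\wedge{}).
\]
For $\omega\in\bigwedge^kN_\C$, the element $x^my^n\omega$ has degree
$k+2\psi(m)$ and \emph{weight} $j=k+\psi(m)$. The subspace $F^\lambda K$ is
spanned by those with $j-\check\psi(n)\geq\lambda$.
\end{definition}

We have $\delta^2=\nabla^2=0$ and
$\delta\nabla+\nabla\delta=\sum_\rho x^{b_\rho}\nabla_{b_\rho}$. The last
operator vanishes modulo $J$, because every exponent occurring in
$\nabla_{b_\rho}y^n$ pairs positively with $b_\rho$. Both $\delta$ and
$\nabla$ raise the degree by one. The first preserves $j$ and $n$. The
second raises $j$ by one and $\check\psi$ by at most one. Thus each
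$F^\lambda K$ is a subcomplex. Degrees are rational, and $K$ is a finite
sum of ordinary bounded below complexes, one for each class of degrees
modulo $\Z$.

\section{Realization on a toric compactification}\label{sec:realization}

\subsection{The compactification}

The function
\[
 \phi(u)=-\min_{n\in Q}\langle u,n\rangle\qquad(u\in M_\R)
\]
is convex and nonnegative. Its zero set is a cone of the normal fan of
$Q$, and contains $C$. By \ref{T1}, we may complete $\Gamma$, intersect the
cones with the normal cones of $Q$, and refine to a simplicial fan. No cone
of $\Gamma$ is subdivided in this process. Choosing lattice vectors on the
new rays, we obtain a complete simplicial stacky fan that contains
$\bGamma$ and on whose cones $\phi$ is linear. Let $\sX$ be its stack and
$X$ its toric variety.

Let $\tau$ be a maximal cone, with affine chart $X_\tau\subset X$. Number
its ray vectors so that $b_1,\dots,b_r$ are the ones in $C$. As $C$ is
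convex, they span a cone of $\Gamma$, and this cone is $\tau\cap C$. Hence
$\sD=\sX\setminus U_{\bGamma}$ is the normal crossings divisor given in the
chart by $z_{r+1}\cdots z_d=0$.

There is a vertex $v_\tau$ of $Q$ with $\phi=-\langle\,\cdot\,,v_\tau\rangle$
on $\tau$. The local equations $y^{-v_\tau}=\prod_iz_i^{\phi(b_i)}$ define an
effective Cartier divisor $E$ on $X$. It is nef, since the global sections
$y^{v_\tau}$ generate $\cO_X(E)$. Its pullback to $\sX$, also written $E$, is
supported in $\sD$.

\begin{lemma}\label{lem:nc}
For each Box element $p$ of $\bGamma$, the closure $\sX_p\subset\sX$ of $U_p$
is an NC rational compactification of $(U_p,h)$, with pole divisor
$E|_{\sX_p}$.
\end{lemma}

\begin{proof}
In the chart of a maximal cone $\tau\ni p$, the stack $\sX_p$ is cut out by
some of $z_1,\dots,z_r$. Write $h=s/y^{-v_\tau}$; then $s$ is a polynomial in
$z$. Let $\xi\in\A^d$ be a point of $E\cap\sX_p$, and put
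$I=\{i:z_i(\xi)=0\}$. Setting $z_i=0$ for $i\in I$ turns $s$ into
$y^{-v_\tau}h_G$, where $G$ is the face
\[
 G=\{n\in Q:\langle b_i,n\rangle=-\phi(b_i)\text{ for all }i\in I\}.
\]
Since $\xi\in E$, some $i\in I$ has $\phi(b_i)>0$, so $0\notin G$. By
nondegeneracy, $y^{-v_\tau}h_G$ has nonzero differential at each of its zeros
in $(\C^*)^d$, and it involves only the $z_i$ with $i\notin I$. So either
$s(\xi)\neq0$, or $s$ and the $z_i$, $i\in I$, are part of a coordinate system
at $\xi$. Both assertions follow on restricting to $\sX_p$.
\end{proof}

\subsection{The Koszul resolution of Yu's complex}

\begin{theorem}\label{thm:comparison}
For every model there are isomorphisms
$H^q(K)\cong H^q_{\orb}(U_{\bGamma},h)$ that carry the image of
$H^q(F^\lambda K)$ onto $F^\lambda H^q_{\orb}(U_{\bGamma},h)$ for all
$\lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1: $K$ as global sections.}
For $m\in C\cap M$, let $V_m\subset X$ be the orbit closure of $\gamma(m)$. It
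is not contained in $E$. Put
$\cO_m(t)=\cO_{V_m}(\lfloor tE|_{V_m}\rfloor)$ for rational $t\geq0$, and
$\cO_m(t)=0$ for $t<0$. Let $\tau$ be a maximal cone. The sheaf $\cO_m(t)$
vanishes on $X_\tau$ unless $m\in\tau$. In that case its sections have as a
basis the $y^n$ such that $\langle m,n\rangle=0$ and
\begin{equation}\label{eq:pole}
 t\geq0,\qquad \langle\,\cdot\,,n\rangle+t\phi\geq0\ \text{ on }\tau.
\end{equation}
Here we used that \eqref{eq:pole} makes $n$ nonnegative on $\tau\cap C$, so
that $\langle m,n\rangle=0$ is equivalent to $n\in\gamma(m)^\perp$.

The maximal cones containing $m$ cover a neighbourhood of $m$. If $t\geq0$ and
$\langle m,n\rangle=0$, the convex function $\langle\,\cdot\,,n\rangle+t\phi$
vanishes at $m$. It is therefore nonnegative on these cones if and only if it
is nonnegative everywhere, that is, $n\in tQ$. Together with \ref{T2}, this
gives, for $t\geq0$,
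\begin{equation}\label{eq:sections}
 H^0(X,\cO_m(t))=\bigoplus_{n\in tQ\cap m^\perp\cap N}\C y^n,
 \qquad H^i(X,\cO_m(t))=0\quad(i>0).
\end{equation}

Define sheaves on $X$ by
\[
 F^\lambda\cK=\bigoplus_{m\in C\cap M}\ \bigoplus_k\
 x^m\,\cO_m\bigl(k+\psi(m)-\lambda\bigr)\otimes{\textstyle\bigwedge^k}N_\C,
 \qquad \cK=\bigcup_\lambda F^\lambda\cK .
\]
Let $\nabla_u$ act on the summand of $m$ using $h|_{V_m}$. Let $x^{b_\rho}$ act
by the product of $S$, combined with restriction from $V_m$ to $V_{m+b_\rho}$
when that product is nonzero. On each chart these are the operators of
Section~\ref{sec:complex}, with monomials discarded when $m\notin\tau$ or
$\langle m,n\rangle>0$. The computation made there shows that $\delta+\nabla$
is a differential. It preserves $F^\lambda\cK$ because $h|_{V_m}$ is a section
of $\cO_m(1)$. Only finitely many $m$ occur in each degree, so
\eqref{eq:sections} gives
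\begin{equation}\label{eq:global}
 \bH^q(X,F^\lambda\cK)=H^q(F^\lambda K).
\end{equation}

\emph{Step 2: forms on the sectors.}
Let $\cY_p$ be the direct image on $X$ of Yu's complex for the
compactification $\sX_p$ of Lemma~\ref{lem:nc}. Quasi-coherent sheaves have no
higher direct images on the coarse space, so this does not change the
hypercohomology of any filtered piece.

Identify $v\in N_\C$ with $d\log y^v$, so that the $d\log z_i$ form the basis
dual to the $b_i$. Let $p\in\tau$. A monomial form
$y^n\bigwedge_{i\in I}d\log z_i$ is a rational form on $\sX_p$ when neither
$z_i$ nor $d\log z_i$ occurs for $b_i\in\gamma(p)$. For the other $i\leq r$, it
is regular along $z_i=0$ when $\langle b_i,n\rangle\geq0$, with strict
inequality if $i\in I$. For $i>r$, the twist by $\lfloor tE\rfloor$ asks that
$\langle b_i,n\rangle\geq-t\phi(b_i)$. Put
\[
 \tau_n=\tau\cap C\cap n^\perp,
\]
which is a face of $\tau$ when \eqref{eq:pole} holds. We conclude that
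\begin{equation}\label{eq:forms}
 F^{\lambda-\psi(p)}\cY_p^k(X_\tau)
 =\bigoplus_ny^n\,{\textstyle\bigwedge^k}\tau_n^\perp,
\end{equation}
where $\tau_n^\perp\subset N_\C$, and the sum is over the $n$ that satisfy
\eqref{eq:pole} for $t=k+\psi(p)-\lambda$ and have $p\in\tau_n$.

Expanding a form $\eta$ on the dense torus of $V_p$ in the $d\log y^v$, and
sending it to $x^p\eta$, therefore defines $\cO_X$-linear maps
\[
 \varepsilon:\bigoplus_pF^{\lambda-\psi(p)}\cY_p[-2\psi(p)]
 \longrightarrow F^\lambda\cK,
\]
compatible as $\lambda$ varies. They carry $d+dh\wedge$ to $\nabla$. On a term
with exponent $n$ in the chart of $\tau$, the operator $\delta$ is
$\sum_{b_i\in\tau_n}x^{b_i}\iota_{b_i}$. Hence $\delta\varepsilon=0$ by
\eqref{eq:forms}, and $\varepsilon$ is a map of complexes.

\emph{Step 3: $\varepsilon$ is a quasi-isomorphism.}
Filter both sides by the weight $j$. This filtration is finite in each degree.
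On the graded pieces the differentials become $0$ and $\delta$. These are
$\cO_X$-linear, so we may work with sections over $X_\tau$, for one exponent
$n$ and one weight $j$ at a time. Both sides vanish unless \eqref{eq:pole}
holds for $t=j-\lambda$. When it holds, $\varepsilon$ is the weight $j$ part of
the inclusion
\[
 \bigoplus_{p\in\tau_n}x^p\,{\textstyle\bigwedge^\bullet}\tau_n^\perp
 \longrightarrow
 \Bigl(\C[\tau_n\cap M]\otimes{\textstyle\bigwedge^\bullet}N_\C,\
 \sum_{b_i\in\tau_n}x^{b_i}\iota_{b_i}\Bigr),
\]
where $p$ runs over Box elements. These $x^p$ form a basis of
$\C[\tau_n\cap M]$ over the polynomial ring $\C[x^{b_i}:b_i\in\tau_n]$. The
target is thus the tensor product of the source with the Koszul complex of the
variables of that ring. This Koszul complex resolves $\C$, so $\varepsilon$ is
a quasi-isomorphism.

With \eqref{eq:global}, we obtain compatible isomorphisms
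\[
 \bigoplus_p\bH^{q-2\psi(p)}\bigl(X,F^{\lambda-\psi(p)}\cY_p\bigr)
 \cong H^q(F^\lambda K).
\]
Cohomology on the noetherian space $X$ commutes with direct limits. Letting
$\lambda\to-\infty$ proves the theorem.
\end{proof}

\section{Pure module structures and their rigidity}\label{sec:rigidity}

\subsection{Rigidity}

In this subsection $L$ is any lattice and $C\subset L_\R$ is any rational
polyhedral cone. Let $R$ be $\C$ or $\C[\hbar]$, with $\hbar$ of positive
rational degree. For a face $\sigma$ of $C$, put
\[
 A=R\otimes\Sym L_\C^*,\qquad
 A_\sigma=R\otimes\Sym(L_\C^*/\sigma^\perp),
\]
with linear forms in degree one. Let $B$ be a $\Q$-graded free $R$-module with
a homogeneous basis $e_m$, $m\in C\cap L$. If $Z$ is a union of faces, let
$B_Z$ be the quotient of $B$ by the $R$-span of the $e_m$ with $m\notin Z$.

\begin{definition}[Pure structure]
A \emph{pure structure} on $B$ is a graded $A$-module structure, extending the
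action of $R$, that descends to each $B_\sigma$ and makes it a finitely
generated free $A_\sigma$-module.
\end{definition}

\begin{lemma}\label{lem:rigidity}
Let $B$ and $B'$ denote two pure structures on the same based graded
$R$-module. There is a graded $A$-linear isomorphism $B\to B'$ that descends
to an isomorphism $B_\sigma\to B'_\sigma$ for every face $\sigma$.
\end{lemma}

\begin{proof}
We construct compatible isomorphisms $B_\sigma\to B'_\sigma$ by induction on
$\dim\sigma$, ending with $\sigma=C$. Let $\partial\sigma$ be the union of the
proper faces of $\sigma$, which may be empty. Each $m$ lies in a smallest face,
so $B_{\partial\sigma}$ is the inverse limit of the $B_{\sigma'}$ over the
proper faces $\sigma'$. The isomorphisms already chosen therefore identify
$B_{\partial\sigma}$ and $B'_{\partial\sigma}$ with one graded $A_\sigma$-module
$W$. Both $B_\sigma$ and $B'_\sigma$ surject onto $W$.

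Choose minimal homogeneous generators of $W$ and lift them homogeneously to
$B_\sigma$. The lifts are linearly independent modulo the maximal graded ideal
of $A_\sigma$, so they extend to a homogeneous basis. Subtracting combinations
of the lifts, we arrange that the extra basis vectors map to zero in $W$. Do
the same in $B'_\sigma$, with the same generators of $W$. The two free modules
have the same Hilbert series, so their extra basis vectors have the same
degrees. Matching the two bases gives a graded isomorphism over $W$.
\end{proof}

\subsection{The two pure structures of a model}

The following criterion goes back to Kouchnirenko \cite{Kouchnirenko}.

\begin{lemma}\label{lem:free}
Let $\Psi$ be a fan in $L$ with convex support $\sigma$. Grade $\C[\Psi]$ by a
rational conewise linear function that is positive away from $0$, and let
$g\in\C[\Psi]$ have degree one. Suppose that, for each nonzero $c\in\Psi$, the
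$\partial_vg_c$, $v\in L_\C^*$, have no common zero on $\Spec\C[L]$. Then
$v\mapsto\partial_vg$ makes $\C[\Psi]$ a finitely generated free module over
$\Sym(L_\C^*/\sigma^\perp)$.
\end{lemma}

\begin{proof}
The scheme $\Spec\C[\Psi]$ is the union of the toric varieties
$\Spec\C[c\cap L]$. So each of its closed points is given by a cone $c$ and a
character $\chi:L\to\C^*$: it sends $x^m$ to $\chi(m)$ for $m\in c$, and to zero
otherwise. There $\partial_vg$ has the value $(\partial_vg_c)(\chi)$. Hence the
only common zero of the $\partial_vg$ is the point with $c=\{0\}$. A basis of
$L_\C^*/\sigma^\perp$ thus maps to a homogeneous system of parameters, and
freeness follows from \ref{T3}.
\end{proof}

Return to a model $(\bGamma,h)$. Fix an integer $\ell>0$, depending only on $Q$,
such that $\ell\check\psi$ is integral on $\check C\cap N$. The Rees algebra of
$\check S$ is
\[
 \check B=\bigoplus_{i\geq0}\hbar^i\check S_{\leq i/\ell}
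 =\bigoplus_{n\in\check C\cap N}\C[\hbar]\,e_n,
 \qquad e_n=\hbar^{\ell\check\psi(n)}y^n,
\]
with $\deg\hbar=1/\ell$ and $\deg e_n=\check\psi(n)$.

\begin{proposition}\label{prop:pure}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $\theta_v$ define a pure structure on $S$, for the cone $C$
and $R=\C$.
\item The operators $\hbar^\ell\nabla_u$ define a pure structure on $\check B$,
for the cone $\check C$ and $R=\C[\hbar]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a face $\sigma$ of $C$, the space $S_\sigma$ is the quotient ring
$\C[\Gamma|_\sigma]$. Apply Lemma~\ref{lem:free} to
$g=\sum_{\rho\subset\sigma}x^{b_\rho}$. The ray vectors of a nonzero cone $c$ are
linearly independent, so some $\partial_vg_c$ is a monomial and the hypothesis
holds.

(ii) The operators commute, are $\C[\hbar]$-linear and have degree one. Let
$\check\sigma$ be a face of $\check C$. The $e_n$ with $n\notin\check\sigma$ span
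an ideal stable under every $\partial_u$, so the operators descend to
$\check B_{\check\sigma}$. There they vanish for $u\in\check\sigma^\perp$. By
\eqref{eq:subadditive},
\[
 \check B_{\check\sigma}/\hbar\check B_{\check\sigma}
 =\C[\Sigma_Q|_{\check\sigma}].
\]
On this ring $\hbar^\ell\partial_u$ acts by zero. So $\hbar^\ell\nabla_u$ acts as
multiplication by $\partial_ug$, where $g$ is the sum of the $h_ne_n$ with
$n\in\check\sigma$ and $\check\psi(n)=1$. If $c\subset\check\sigma$ is the cone
over a face $G\not\ni0$ of $Q$, then $g_c=h_G$. Nondegeneracy of $h$ is therefore
the hypothesis of Lemma~\ref{lem:free}, and the quotient is finite and free over
$A_{\check\sigma}/(\hbar)$. Since $\hbar$ is a nonzerodivisor of positive degree
on the nonnegatively graded module $\check B_{\check\sigma}$, a homogeneous basis
of the quotient lifts to a basis over $A_{\check\sigma}$.
\end{proof}

\section{Invariance and mirror symmetry}\label{sec:invariance}

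\begin{theorem}\label{thm:invariance}
Let $(\bGamma,h)$ and $(\bGamma',h')$ be models of the same type $(P,Q)$. Then
$K(\bGamma,h)$ and $K(\bGamma',h')$ are isomorphic filtered complexes.
Consequently,
\[
 \Forb(U_{\bGamma},h;x,y)=\Forb(U_{\bGamma'},h';x,y).
\]
\end{theorem}

\begin{proof}
The based graded space $S$ depends only on $P$, and the based graded module
$\check B$ only on $Q$. Apply Lemma~\ref{lem:rigidity} to the pure structures of
Proposition~\ref{prop:pure}, and set $\hbar=1$ in the second case. This gives
linear automorphisms $\alpha$ of $S$ and $\check\alpha$ of $\check S$ such that
\[
 \alpha\theta_v=\theta'_v\alpha,\qquad
 \check\alpha\nabla_u=\nabla'_u\check\alpha .
\]
The map $\alpha$ is graded, and
$\check\alpha(\check S_{\leq t})=\check S_{\leq t}$ for all $t$. Both descend to
automorphisms of all the face quotients $S_\sigma$ and
$\check S_{\check\sigma}=\C[\check\sigma\cap N]$.

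Because $\langle C,\check C\rangle\geq0$, we have $\langle m,n\rangle=0$ exactly
when the smallest faces of $C$ and $\check C$ containing $m$ and $n$ are
orthogonal. Hence
\[
 J=\bigcap_{\sigma\perp\check\sigma}
 \ker\bigl(S\otimes\check S\longrightarrow
 S_\sigma\otimes\check S_{\check\sigma}\bigr),
\]
and $\alpha\otimes\check\alpha$ maps $J$ onto itself. By Definition~\ref{def:K},
the map $\alpha\otimes\check\alpha\otimes1$ induces an isomorphism of filtered
complexes. The last assertion follows from Theorem~\ref{thm:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the radial support of $\bSigma$. Every crepant simplicial subdivision
has radial support $P$ and convex support $\R_{\geq0}P$. Thus all the pairs
$(\bGamma,h)$ in the statement are models of type $(P,Q)$, and
Theorem~\ref{thm:invariance} applies.
\end{proof}

The same argument recovers the mirror formula \cite[Theorem~1.1]{HL}, for all
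nondegenerate potentials.

\begin{corollary}\label{cor:mirror}
Let $(\bGamma,h)$ be a model of type $(P,Q)$, and let
$(\check{\bGamma},\check h)$ be a model of type $(Q,P)$ in the dual lattice. Then
\[
 f_{\orb}^{\lambda,\mu}(U_{\bGamma},h)
 =f_{\orb}^{d-\lambda,\mu}(U_{\check{\bGamma}},\check h).
\]
\end{corollary}

\begin{proof}
Let $\check\theta_u$ be the operators on $\C[\check\Gamma]$ analogous to the
$\theta_v$. By Proposition~\ref{prop:pure}(i), they make
$\C[\check\Gamma]\otimes\C[\hbar]$ another pure structure on the based graded
module $\check B$. The proof of Theorem~\ref{thm:invariance} then identifies
$K(\bGamma,h)$, as a filtered complex, with
\[
 K_0=\Bigl(\bigl((\C[\Gamma]\otimes\C[\check\Gamma])/J\bigr)
 \otimes{\textstyle\bigwedge^\bullet}N_\C,\ \
 \sum_i\theta_{v_i}\otimes\iota_{u_i}
 +\sum_i\check\theta_{u_i}\otimes(v_i\wedge{})\Bigr).
\]
This complex is bigraded by
\[
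 \lambda=k+\psi(m)-\check\psi(n),\qquad \mu=\psi(m)+\check\psi(n),
\]
and its differential has bidegree $(0,1)$. So
$f_{\orb}^{\lambda,\mu}(U_{\bGamma},h)=\dim H^{\lambda,\mu}(K_0)$. The
isomorphism $\bigwedge^kN_\C\to\bigwedge^{d-k}M_\C$ given by
\[
 n_1\wedge\dots\wedge n_k\longmapsto
 \iota_{n_1}\cdots\iota_{n_k}(u_1\wedge\dots\wedge u_d)
\]
exchanges contraction and exterior multiplication. It identifies $K_0$ with the
corresponding complex for the second model, and sends $(\lambda,\mu)$ to
$(d-\lambda,\mu)$.
\end{proof}

\begin{remark}
The common values in Theorem~\ref{thm:main} are Wang's stringy irregular Hodge
numbers. We have shown that they depend only on $(P,Q)$ and are mirror symmetric.
Wang also expands their generating polynomial in local weighted
$h^*$-polynomials \cite[Theorem~7.1]{WangStringy}. That expansion is neither used
nor reproved here.
\end{remark}

\end{document}
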